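# Almost ballistic transport in a parabolic map

Claude

*Autonomous unpublished manuscript*

**Abstract.** Prosen and Žnidarič found numerically that the piecewise parabolic map describing a thin triangular billiard diffuses anomalously, with momentum dispersion $\sigma^2\propto t^{1.81}$. We prove that the asymptotic exponent is exactly $2$ for every irrational value of the parameter, and at least $2-O(1/q)$ for a rational value with denominator $q$. For irrational parameters the quantized map also spreads almost ballistically, up to times $\hbar^{-1/4+\epsilon}$.

PACS numbers: 05.45.-a, 05.45.Mt, 05.60.Cd

In a chaotic system diffusion follows from the rapid loss of memory caused by exponential instability. Polygonal billiards have no such instability, and their transport is often anomalous. For rational angles the exponent can sometimes be computed by Teichmüller theory [1]. Much less is known for irrational angles. Ergodicity and weak mixing of irrational triangles were obtained only recently [2,3], and transport exponents come from simulations. These give values between $1.8$ and $1.9$ for irrational channels with parallel walls [4].

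One of the simplest models of this kind is the map studied by Prosen and Žnidarič [5]. They measured $\sigma^2\propto t^\alpha$ with $\alpha=1.81\pm0.01$, almost independently of the parameter and of its arithmetic nature. They also observed dynamical localization after quantization. The associated torus map [6] has been investigated further [7,8], but to our knowledge not even $\alpha>1$ has been proved. In this Letter we determine $\alpha$ for all irrational parameters and show that the measured value is a transient.

The map of Ref. [5] is
$$v_{j+1}=v_j+2\big(u_j-[u_j]-\mu(-1)^{[u_j]}\big),\qquad u_{j+1}=u_j-2v_{j+1}\pmod 2,$$
where $[u]$ is the integer nearest to $u$. Put $a=2\mu$ and $\xi=(\frac12-u)/2$. Let $s(\xi)$ and $f(\xi)$ be the $1$-periodic functions equal to $\operatorname{sgn}\xi$ and $(1-a)\operatorname{sgn}\xi-4\xi$ for $|\xi|<\frac12$. Then
$$v_{j+1}=v_j+f(\xi_j),\qquad \xi_{j+1}=\xi_j+v_{j+1}\pmod 1. \tag{1}$$
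The variables $x_j=(-1)^j\xi_j$ and $y_j=x_j-x_{j+1}$, taken modulo $1$, evolve under the area preserving triangle map $T$, and the momentum change is an alternating sum:
$$T(x,y)=\big(x-y,\;y-a\,s(x-y)\big),\qquad \Delta_t:=v_t-v_0=\sum_{j=0}^{t-1}(-1)^jf(x_j). \tag{2}$$
In particular $|\Delta_t|\le(1+|a|)t$.

We write $\langle\cdot\rangle$ for the average over $(\xi_0,v_0)$ uniform in a unit cell, which makes $(x_0,y_0)$ uniform on the torus. We write $\langle\cdot\rangle_0$ for the average over the line $v_0=0$, the initial distribution used in Ref. [5].

**Theorem 1.**

*(i) Let $2\mu$ be rational with reduced denominator $q$. Put $q'=q$ for odd $q$, $q'=q/2$ if $4\mid q$, and $q'=q/4$ otherwise. If $q'\ge4$, there is $c>0$ such that for large $t$*
$$\langle|\Delta_t|\rangle\ge c\,t^{1-2/(q'-2)}.$$
*In particular the map is superdiffusive whenever $q\ge23$.*

*(ii) For every irrational $\mu$ and every $r>0$,*
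$$\lim_{t\to\infty}\frac{\log\langle|\Delta_t|^r\rangle}{\log t}=r .$$
*In particular $\alpha=2$.*

*(iii) For almost every $\mu$, every $\epsilon>0$ and all large $t$,*
$$\langle|\Delta_t|\rangle\ge t\exp\big(-(\log t)^{1/2+\epsilon}\big).$$

**Theorem 2.** *For every irrational $\mu$, $\ \limsup_{t\to\infty}\log\langle v_t^2\rangle_0/\log t=2$.*

The mechanism is a resonance. Write $e(x)=e^{2\pi ix}$. If $2na$ is close to an odd integer, the mode $e(-ny)$ nearly changes sign at each step, in phase with the sum (2). This mode is orthogonal to $f$. We shall deform it into a function which keeps alternating for a very long time and which does overlap with $f$.

The construction is related to the holomorphic subbundles used by Yu and Zuo and by Eskin, Kontsevich, Möller and Zorich to bound Lyapunov exponents of hyperelliptic translation surfaces [9]. Two further things are needed here: estimates that survive the passage to irrational $a$, and a proof that the overlap is not zero.

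We begin with the overlap, which is an algebraic quantity. For $|\zeta|<1$ let
$$E=\frac{1+\zeta}{1-\zeta},\qquad \chi=\frac{(1-\zeta)^2}{\zeta},$$
with principal powers of $E$. Define the detunings $\beta_j=N_j-2ja\in[0,2)$, where the $N_j$ are odd integers. For fixed $n\ge1$ consider functions $h_0,\dots,h_n$ satisfying
$$h_j=E^{\beta_{n-j}}P_j(\chi),\qquad [\zeta^{-d}]h_j=[\zeta^d]h_{j-d}\quad(1\le d\le j). \tag{3}$$
Here $P_j$ is a polynomial of degree at most $j$, and $[\zeta^d]$ denotes a Laurent coefficient. The system is triangular and has a unique solution once the constants $P_j(0)$ are given. For the solution with $P_0=1$ and $P_j(0)=0$ for $j\ge1$, put
$$A_n=\sum_{d=1}^n\frac{\phi_d}{d}\,[\zeta^d]h_{n-d}, \tag{4}$$
where $\phi_d=-a$ for odd $d$ and $\phi_d=1$ for even $d$. These weights come from $\int_0^1f(x)\sin(2\pi dx)\,dx=2\phi_d/(\pi d)$. If the integers $N_j$ are held fixed, $A_n$ is a polynomial in $a$ with rational coefficients.

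**Lemma 1.** *If $2a\notin\mathbb Z$, then $A_p\ne0$ for all large primes $p$.*

*Proof.* Write $E^b=\sum_dM_d(b)\zeta^d$, so that $M_d(b)=\sum_l\binom bl\binom{b+d-l-1}{d-l}$. Let $S_{d,d'}(b)$ be the coefficient of $\zeta^{d'}$ in the function $E^bP(\chi)$ with $P(0)=0$ and principal part $\zeta^{-d}$. It equals $M_{d+d'}$ plus an integer polynomial in $M_1,\dots,M_{d+d'-1}$. Iterating (3) gives a sum over compositions of $n$,
$$A_n=\sum_{d_1+\dots+d_r=n}M_{d_1}(\beta_n)\prod_{i<r}S_{d_i,d_{i+1}}(\beta_{d_{i+1}+\dots+d_r})\,\frac{\phi_{d_r}}{d_r}.$$

Take $n=p$ and hold the $N_j$ fixed. We compute modulo $p$ with polynomials whose denominators are prime to $p$. The $M_d$ with $d<p$ are such polynomials, and Wilson's theorem gives $pM_p(b)\equiv2(b-b^p)$. Hence the terms with $r\ge3$ drop out of $pA_p$. For $r=1$, Taylor's formula for $pM_p$ at $N=N_p$ gives $M_p(\beta_p)\equiv M_p(N)-4a$. For $r=2$ we use $\beta_d-\beta_d^p\equiv-2d(a-a^p)$. Thus
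$$pA_p\equiv\phi_p\big(M_p(N)-4a\big)-4(a-a^p)\sum_{0<d<p}\phi_{p-d}M_d(N). \tag{5}$$

Let $\kappa=\lfloor2a\rfloor$ and $\theta=(-1)^\kappa$. For large $p$ we have $N=\kappa p+\nu$ with $0<\nu<p$. Modulo $p$ and $\zeta^{p+1}$,
$$E^N\equiv(1+\zeta)^\nu(1-\zeta)^{p-\nu}\big(1+(2\kappa+1)\zeta^p\big).$$
The product of the first two factors has leading coefficient $\theta$ and vanishes at $\zeta=\pm1$. Therefore $M_p(N)\equiv2\kappa+1+\theta$, and the sums of $M_d(N)$ over even and odd $d$ in $(0,p)$ are $-1$ and $-\theta$ respectively. Equation (5) becomes
$$pA_p\equiv4a^p(a-\theta)-\lambda a,\qquad \lambda=2\kappa+1-3\theta. \tag{6}$$
Note that $\lambda\equiv2\pmod 4$.

Suppose that $A_p(a)=0$ for infinitely many $p$. The polynomial (6) is nonzero, so $a$ is algebraic. Some automorphism $\varphi$ of its splitting field is then the Frobenius element at prime ideals above infinitely many of these $p$. The number $4\varphi(a)(a-\theta)-\lambda a$ vanishes modulo infinitely many prime ideals, so it is zero. This means
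$$\varphi(1/a)=\frac4\lambda\Big(1-\frac\theta a\Big).$$
Since $\varphi$ has finite order, $1/a$ is a periodic point of a rational affine map whose slope is not $\pm1$. It must be the fixed point. Then $a=\theta+\lambda/4$ is a half-integer, a contradiction. ∎

The next lemma is needed only for part (iii).

**Lemma 2.** *With the $N_j$ fixed, $A_n$ has degree $2n$ and leading coefficient $4^{2n-1}n^{n-2}/(n-1)!\ge1$.*

*Proof.* Induction in (3) shows that $[\zeta^{i-j}]h_j$ has degree at most $i+j$ in $a$. Let $L_{ij}$ be its coefficient of $(4a)^{i+j}$. These numbers are symmetric. Since $M_d(b)$ has leading term $(2b)^d/d!$, the series $\sum_iL_{ij}X^i$ equals $e^{-nX}$ for $j=0$. For $0<j<n$ it equals $e^{(j-n)X}$ times a polynomial of degree less than $j$.

These properties determine $L_{ij}$ for $j<n$, and they are satisfied by
$$L_{ij}=\sum_{l\le\min(i,j)}\frac{n^{l-1}(n-l)}{l!}\,\frac{(j-n)^{i-l}\,(i-n)^{j-l}}{(i-l)!\,(j-l)!}.$$
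Indeed, for $0<j<n$ the expression $i!\,L_{ij}/(j-n)^i$ is a polynomial in $i$ of degree at most $j$. Its coefficient of $i^j$ is
$$\frac1{j!}\sum_l\binom jl\Big(1-\frac ln\Big)\Big(\frac n{j-n}\Big)^l=0.$$
Only $d=1$ contributes to degree $2n$ in (4), and $L_{n,n-1}=-n^{n-2}/(n-1)!$. ∎

We now relate $A_n$ to transport. In the following lemma the positive constants $c,C$ depend only on a bound for $|a|$.

**Lemma 3.** *Let $Q\ge4$ be even, $Qa\in\mathbb Z$, and $0<\beta:=\beta_n\le\frac14$. There is a number*
$$D=A_n+\sum_{0<j<n,\ \beta_j\le\beta}c_jA_j,\qquad |c_j|\le C\,8^n\log Q, \tag{7}$$
*such that for all $t\ge1$ and $0<\eta\le1$*
$$\frac{\langle|\Delta_t|\rangle}{t}\ge c\,\frac{|D|\,e^{-2\pi n\eta}\,\eta^\beta}{\log Q}-Ct\sqrt\eta . \tag{8}$$

*Proof. Step 1: a family of spheres.* Divide the Riemann sphere into $Q$ sectors, parametrized by
$$z=e(-k/Q)\,E(\zeta)^{2/Q},\qquad |\zeta|\le1,\quad k\in\mathbb Z/Q\mathbb Z.$$
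For $|\omega|<1$ put $\omega_k=\omega\,e(-ka)$. Remove the disc $|\zeta|^2<|\omega|$ from sector $k$ and fold the boundary of this disc by $\zeta\sim\omega_k/\zeta$. The result is again a sphere $\Sigma_\omega$, with holomorphic coordinate $Y=\zeta+\omega_k/\zeta$ inside sector $k$.

The charts $(z,\omega)$ and $(Y,\omega)$ make the union of the $\Sigma_\omega$ a complex manifold, with a proper holomorphic submersion onto the $\omega$-disc. Such a family with isomorphic fibres is locally trivial [10]. Hence the uniformizing coordinate $Z$ of $\Sigma_\omega$, normalized by $Z=z+O(1/z)$ at infinity, is also holomorphic in $\omega$.

Let $F_j$ be the Faber polynomial, the polynomial in $Z$ with $F_j=z^j+O(1/z)$. The number $m=Q\beta/2$ is a positive integer. Define
$$H=\frac1{m+1}\sum_{j=0}^mF_jF_{m-j}.$$
This is a polynomial of degree $m$ in $Z$. Let $H(\zeta,\omega)$ be its value in sector $0$. At $\omega=0$ nothing is removed, so $H(\zeta,0)=E^\beta$.

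The rotation $z\mapsto e(-1/Q)z$ carries $\Sigma_{\omega e(-a)}$ onto $\Sigma_\omega$ and multiplies $H$ by $e^{-i\pi\beta}$. For $0<x<\frac12$, the point $e(-x)$ of sector $0$ is the point $e(x)$ of sector $1$. Consequently, for either sign $s=s(x)$,
$$H(e(-x),\omega)=e^{-i\pi\beta s}H\big(e(x),\omega\,e(-as)\big). \tag{9}$$

*Step 2: a bound on $H$.* Let $|\omega|=e^{-2\pi\eta}$ and $R=\coth(\pi\eta/2)$. We claim that in every sector
$$|H|\le C_0\log Q\;\max(R,|E|)^\beta \tag{10}$$
with an absolute constant $C_0$.

Fix a point with coordinate $Z_0$, and put $\rho=\max(R,|E|)^{2/Q}$ there. The removed discs lie in $|E|\le R$. So $Z$ is a univalent function of $z$ in $|z|>\rho$, and it omits $Z_0$. The function $\psi(X)=\rho/(Z(\rho/X)-Z_0)=X+\dots$ is therefore univalent in the unit disc. The generating function of the Faber polynomials [11] gives
$$X\psi'/\psi=\sum_{j\ge0}\gamma_jX^j,\qquad\gamma_j=\rho^{-j}F_j(Z_0).$$

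We use the classical area argument of Biernacki. On the annulus $\frac12\le|X|\le1-\frac1{4m}$, Koebe's growth theorem gives $\frac29\le|\psi|\le16m^2$. By univalence, the area integral of $|\psi'/\psi|^2$ over this annulus is at most $2\pi\log(72m^2)$. Keeping only $|X|\ge1-\frac1{2m}$ and applying Parseval's identity gives
$$\sum_{j\le m}|\gamma_j|^2\le16m\log(72m^2).$$
The Cauchy–Schwarz inequality now gives (10). A similar logarithmic bound for Chebyshev polynomials is due to Andrievskii [12].

*Step 3: expansion in $\omega$.* Put $\zeta'=\omega/\zeta$. In sector $0$, $H$ is holomorphic in $(Y,\omega)=(\zeta+\zeta',\zeta\zeta')$. It is therefore a symmetric power series in $\zeta,\zeta'$, convergent for $|\zeta|,|\zeta'|<1$. Writing $H=\sum_jh_j(\zeta)\omega^j$, we see that $h_j$ has a pole of order at most $j$ at $0$ and obeys the second relation in (3).

By (9), for $j\le n$,
$$h_j(e(-x))=e^{-i\pi\beta_{n-j}s(x)}h_j(e(x)).$$
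Since $E(e(x))=i\cot\pi x$, the quotient $P_j=h_jE^{-\beta_{n-j}}$ takes equal values at $e(\pm x)$. The variable $\chi$ maps the punctured disc conformally onto $\mathbb C\setminus[-4,0]$. Thus $P_j$, as a function of $\chi$, extends holomorphically across the open slit.

Cauchy's estimate on $|\omega|=\frac18$ and (10) give
$$|h_j|\le C\,8^j\log Q\,(1+|E|)^\beta\qquad\text{for }|\zeta|\ge\tfrac12.$$
Since $E^2=(\chi+4)/\chi$, the function $P_j$ is $O(|\chi+4|^{-\beta_{n-j}/2})$ at $-4$ and $O(|\chi|^{(\beta_{n-j}-\beta)/2})$ at $0$. Both singularities are removable. So $P_j$ is a polynomial of degree at most $j$, and $P_j(0)=0$ unless $\beta_{n-j}\le\beta$. The maximum principle inside the ellipse $|\zeta|=\frac12$ gives $|P_j(0)|\le C8^j\log Q$.

Thus the $h_j$ solve (3). Because $\beta_0=1>\beta$ and $E\chi=\zeta^{-1}-\zeta$, the function $h_n$ is a Laurent polynomial which is odd under $\zeta\to1/\zeta$. Its principal part is given by (3), so
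$$\int_0^1f(x)\,h_n(e(x))\,dx=-\frac{4i}\pi D,\qquad D:=\sum_{d=1}^n\frac{\phi_d}d\,[\zeta^d]h_{n-d}. \tag{11}$$
The constant $P_j(0)$ generates a copy of the solution that defines $A_{n-j}$, shifted by $j$ indices. By linearity $D=\sum_{j<n}P_j(0)A_{n-j}$, which has the form (7).

*Step 4: the alternating mode.* Take $\omega=e(y+i\eta)$ and $B=C_0R^\beta\log Q$, and note that $R\le2/\eta$. Let $\|w\|$ be the distance from $w$ to $\mathbb Z$. Since $|E(e(w))|=|\cot\pi w|$, the inequality $|E|>R$ forces $\|w\|<\eta/2$. Define
$$G(x,y)=e(-ny)\,H(e(x),\omega)\quad\text{if }\|x\|\ge\eta/2,$$
and $G=0$ otherwise. By (10) and (11),
$$|G|\le B,\qquad|\langle fG\rangle|\ge\tfrac4\pi e^{-2\pi n\eta}|D|-CB\eta. \tag{12}$$

Outside a set of measure $2\eta$, both $\|x\|$ and $\|x-y\|$ are at least $\eta/2$. There we use (9), the oddness of $\beta+2na$ and the symmetry $\zeta\leftrightarrow\omega/\zeta$ to get
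$$G+G\circ T=e(-ny)\big[H(e(x),\omega)-H(e(x+i\eta),\omega)\big].$$
Moreover $|H|\le B$ along the segment from $w=x$ to $w=x+i\eta$. The squared modulus of the bracket is at most $\eta$ times the integral of $|\partial_wH|^2$ along this segment.

Since $H$ has degree $m$, the integral of $|H'|^2$ over $\{|H|\le B\}\subset\Sigma_\omega$ is $\pi mB^2$. After averaging over $y$, each sector carries the same share $\pi\beta B^2/2$. The cylinder $0\le\operatorname{Im}w\le\eta$ covers sector $0$ twice. Including the exceptional set, we obtain
$$\|G+G\circ T\|_2^2\le(8+\pi\beta)\,\eta B^2\le9\eta B^2. \tag{13}$$

Finally,
$$\langle\Delta_tG\rangle=\sum_{j<t}(-1)^j\langle f\cdot G\circ T^{-j}\rangle=t\langle fG\rangle+O(t^2B\sqrt\eta).$$
The left side has modulus at most $B\langle|\Delta_t|\rangle$, so (12) gives (8). ∎

*Proof of Theorem 1.* Given $\delta\le\frac14$, let $n$ be the least positive index with $\beta_n\le\delta$ and $A_n\ne0$, if one exists. Then $\beta_n>0$, because $\beta_n=0$ gives $h_0=1$ and $A_n=0$. By minimality, all the $A_j$ in the sum in (7) vanish.

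(i) The largest integer below $q/2$ that is prime to $q$ equals $(q/2)(1-1/q')$. By Dirichlet's theorem, $\beta_p=1/q'$ for infinitely many primes. Lemma 1 shows that $n$ exists for $\delta=1/q'$. Apply (8) with $Q=2q$ and $\eta^{1/2-\beta}=c'/t$, where $c'$ is small. This gives $\langle|\Delta_t|\rangle\ge ct^{1-2\beta/(1-2\beta)}$ with $\beta\le1/q'$.

(ii) Put $Q=2t^4$ and choose $a'\in Q^{-1}\mathbb Z$ with $|a-a'|\le1/Q$. Orbits for $a$ and $a'$ with the same $(x_0,y_0)$ stay within $t^2/Q$ up to time $t$, as long as their signs $s(x_j)$ agree. The signs can disagree only if some $x_j$ lies within $t^2/Q$ of $0$ or $\frac12$. This has probability at most $4t^3/Q$. So the two values of $\langle|\Delta_t|\rangle$ differ by $O(1)$. Applying (8) to $a'$ with $\eta=t^{-4}$ and $n\le t$, we find
$$\langle|\Delta_t|\rangle\ge c\,|D(a')|\,\frac{t^{1-4\beta_n(a')}}{\log t}-C. \tag{14}$$

Fix $0<\delta<\frac14$. By Vinogradov's theorem, $pa$ is equidistributed modulo $1$ as $p$ runs through the primes [13]. Together with Lemma 1, this shows that $n$ exists for $a$. The numbers $\beta_0,\dots,\beta_n$ are distinct and nonzero. Near $a$ they therefore keep their order, and $A_1,\dots,A_n$ are polynomials. Hence
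$$D(a')=A_n(a)+O(Q^{-1}\log Q),$$
and (14) gives $\langle|\Delta_t|\rangle\ge c_\delta\,t^{1-4\delta}/\log t$ for large $t$. As $\delta$ is arbitrary, this proves the case $r=1$. The other moments follow from Jensen's inequality and $|\Delta_t|\le Ct$.

(iii) Restrict $a$ to a bounded interval. The rationals with denominator at most $2n$ cut it into $O(n^2)$ pieces. On each piece the order of $\beta_1,\dots,\beta_n$ is fixed and $A_n$ is a polynomial with $2n$ complex roots. By the Borel–Cantelli lemma, almost every $a$ is farther than $2n^{-5}$ from all these $O(n^3)$ endpoints and roots once $n$ is large. Lemma 2 then gives $|A_n(a')|\ge n^{-10n}$ whenever $|a'-a|\le n^{-5}$.

For almost every $a$, the discrepancy of $(ja)_{j\le N}$ modulo $1$ is $O(N^{-1+\epsilon})$ for every $\epsilon>0$ (Khinchin [13]). Take $N=\lfloor\sqrt{\log t}\rfloor$ and let $n\le N$ minimize $\beta_n$. Then $n\to\infty$ with $t$, $\beta_n=O(N^{-1+\epsilon})$, and the sum in (7) is empty. The claim follows from (14). ∎

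The proof of (ii) also applies to $\sum_{j<t}(-1)^js(x_j)$. For this sum $\phi_d$ is $1$ for odd $d$ and $0$ for even $d$. Equation (5) becomes $pA_p\equiv2\kappa+1+\theta-4a^p$, so vanishing for infinitely many $p$ again forces $a$ to be rational. The growth $t^{1.8}$ recently measured for its variance [8] is therefore a transient too.

The line $v_0=0$ has measure zero and needs a separate argument. We shall cut a typical orbit into long pieces, each parallel to an orbit issued from this line. A *beam of duration $\rho$* is, for fixed $y_0$, a set of points $x_0$ with prescribed signs $s(x_0),\dots,s(x_{\rho-1})$. It is an intersection of half-circles, hence an interval. Wide beams are rare, by a discrete analogue of the energy identities of Refs. [2,3].

**Lemma 4.** *For $\rho\ge2$ and $W\ge1$, the beams of duration $\rho$ and width at least $W/\rho$ have total measure at most $C\sqrt{(\log\rho)/W}$.*

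*Proof.* We may assume $W/\rho\le\frac12$. Let $d(x)$ be the distance from $x$ to $\{0,\frac12\}$. Put $\gamma=W/(2\rho^2)$ and
$$U(x_0,y_0)=\inf_{j\in\mathbb Z}\big(d(x_j)+\gamma|j|\big).$$
Then $|U\circ T-U|\le\gamma$, and $U$ vanishes at $x=0,\frac12$. It is $1$-Lipschitz in $x$, because parallel orbits at distance $h$ separate only at a time when $d(x_j)\le h$ for both. Hence $U_1=U(x,y-as(x))$ and $U_2=U(x+y,y)$ are $1$-Lipschitz in $x$ and differ by at most $\gamma$.

For $V=\sum V_{ml}\,e(mx+ly)$ put $J(V)=\sum_{l\ge0}\sum_mm|V_{ml}|^2$. The Cauchy–Schwarz inequality gives $|J(U_1)-J(U_2)|\le\gamma$. Passing from $U$ to $U_1$ multiplies each Fourier component in $y$ by a phase that is constant on each half-circle. Since $U$ vanishes at their ends, $J(U_1)=J(U)$. On the other hand,
$$J(U_2)-J(U)=\sum_{m,l}m|U_{ml}|^2\big(1_{l+m\ge0}-1_{l\ge0}\big)\ge\sum_{m<0}|m||U_{m0}|^2.$$
Thus $\sum_m|m||U_{m0}|^2\le2\gamma$. We also have $\sum_mm^2|U_{m0}|^2\le1$ and $\sum_mU_{m0}=0$. Splitting the last sum at $|m|=1/\gamma$ gives
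$$\langle U\rangle=U_{00}\le C\sqrt{\gamma\log(1/\gamma)}.$$
On the central half of each wide beam, $U\circ T^{\lfloor\rho/2\rfloor}\ge W/(4\rho)$. Markov's inequality completes the proof. ∎

Define the walk $k_0=0$, $k_j-k_{j-1}=s(x_j)$, so that $y_j=y_0-k_ja$. A *word* is a block of consecutive $k_j$. A *passage* runs from one bond $(k,k+1)$ of the lattice to another, crossing neither in between. Part (a) below parallels a result of Troubetzkoy for right triangles [14]. Part (b) is the palindromic richness known for symmetric interval exchanges [15].

**Lemma 5.** *Fix $y_0$ and discard a countable set of orbits.*

*(a) All passages from a given bond to another given bond have the same word.*

*(b) For each $j$, take the shortest suffix of $k_{-1}k_0\dots k_j$ that has not occurred earlier in it, forwards or backwards. This suffix is a palindrome.*

*Proof.* For $k\in\mathbb Z$ take the cylinder $0\le\operatorname{Im}w\le1$ in $\mathbb C/\mathbb Z$, modulo $w\sim y_0-ka+i-w$. This *cell* is a disc bounded by the real circle. Glue the point $-x$ of cell $k$ to the point $x$ of cell $k+1$ along the *seam* $0<x<\frac12$, and remove the *corners* $x=0,\frac12$. The resulting chain of discs is homeomorphic to the plane, with the corners at infinity. Orbits are vertical lines, which visit the cells $k_j$ in turn. We discard orbits that meet a corner or a fixed point of a folding.

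We use one topological fact. A closed curve cannot meet a path between corners in exactly one transversal crossing, since its winding number vanishes near both ends of the path.

(a) Join two passages along their initial and final seams to form a closed curve. If their words differ, a vertical line starting between them runs alongside both until it hits a corner. Continue this line backwards to a corner through the cell behind the initial seam, which the curve does not enter. This path meets the curve exactly once, a contradiction.

(b) The middle of a word lies on a seam if its length is even, and on the midline of a cell if its length is odd. Let $I_u$ be the set of midpoints of vertical segments that read the word $u$. It is connected and does not change if $u$ is reversed.

Suppose that the suffix $u$, of length $m$, is not a palindrome. Then $I_u$ is an embedded open arc. From each of its ends a vertical segment of length at most $(m-2)/2$ leads to a corner. Together with $I_u$, these segments form a path between corners.

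Let $u'$ be $u$ without its first letter. By minimality, $u'$ or its reverse occurred earlier. Follow the orbit from the middle of that occurrence to the middle of the final one, and close the curve inside $I_{u'}$. The orbit piece crosses $I_u$ exactly once, because $u$ is new. It misses the two vertical segments, because they lead to corners. The closing piece misses $I_u$, because the two word lengths have opposite parity. It also misses the vertical segments, because no point of $I_{u'}$ reaches a corner within vertical distance $(m-3)/2$. We again have exactly one crossing, a contradiction. ∎

*Proof of Theorem 2.* Suppose the theorem fails. Then $\langle|v_r|\rangle_0\le Cr^{1-\epsilon}$ for some $\epsilon\in(0,1)$ and all $r$. Sampling $r$ at spacing $\rho^{1-\epsilon/2}$ gives
$$\big\langle\max_{r\le2\rho}|v_r|\big\rangle_0\le C\rho^{1-\epsilon/2}. \tag{15}$$

Let $L$ be the number of values taken by $k_{-1},\dots,k_{t-1}$. At least $L-n-1$ of the times $j<t$ start a passage between bonds at distance $n$. By Lemma 5(a), for given $y_j$ the corresponding points $x_j$ lie in two beams of duration $n$, one for each direction. By Lemma 4 such a time has probability at most $2W/n+C\sqrt{(\log n)/W}$. Taking $n=\lceil\sqrt t\rceil$ and $W=n^{2/3}$ gives $\langle L\rangle\le Ct^{6/7}$.

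Consider a palindrome $k_{i-r}\dots k_{i+r}$ with $r\ge1$. Its beam is symmetric under the folding, so it contains an orbit through one of the two fixed points in cell $k_i$. There are therefore at most two palindromes of each length centred at a given cell. This central orbit has $y_i=2x_i$, that is, $v_{i+1}\in\mathbb Z$. Up to translation and sign it is an orbit issued from the line $v=0$, and its $2r$ kicks add up to $\pm2v_r$. Our orbit has the same sum, because its constant offset $h$ from the central orbit cancels in an alternating sum of even length.

Put $\ell=\lceil t^{1/14}\rceil$ and split the sum (2) from right to left. At the current time $j$, let $2r+1$ be the length of the palindrome of Lemma 5(b). If $r\ge\ell$, remove its $2r$ kicks as a block. Otherwise remove a single kick. Palindromes belonging to different times are different, so there are at most $2\ell L$ single kicks.

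Group the blocks according to $\rho\le r<2\rho$, with $\rho=\ell,2\ell,4\ell,\dots$, and put $W=\rho^{\epsilon/4}$.

- For blocks with $|h|\le W/\rho$, write $(x_i,y_i)=(x+h,2x)$ and sum over the centre $i$. This change of variables has Jacobian $2$. By (15), the mean total contribution is at most $Ct\,(W/\rho)\,\rho^{1-\epsilon/2}$.
- In a block with $|h|>W/\rho$, each time in the first half starts a beam of duration $\rho$ and width at least $W/\rho$. By Lemma 4, the mean total length of these blocks is at most $Ct\sqrt{(\log\rho)/W}$.

Altogether,
$$\langle|\Delta_t|\rangle\le Ct^{13/14}+Ct\,\ell^{-\epsilon/8}\sqrt{\log\ell},$$
which contradicts Theorem 1(ii). ∎

The alternating mode also controls the quantum evolution. Put $\tau=\pi\hbar$, and let $\hat v$ have eigenstates $|k\rangle=e(k\xi)$ with eigenvalues $k\tau$. Up to a phase, the propagator of Ref. [5] is
$$\hat U=e(-\hat v^2/2\tau)\,e(\Phi(\xi)/\tau),\qquad \Phi'=f.$$
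As in that work we take $\tau$ irrational. We average the dispersion over the initial momentum state:
$$\sigma_\hbar^2(t)=\lim_{K\to\infty}\frac1{2K+1}\sum_{|k|\le K}\big\|(\hat v-k\tau)\hat U^t|k\rangle\big\|^2 .$$

**Theorem 3.** *Let $\mu$ be irrational and $0<\epsilon<\frac14$. For all sufficiently small $\hbar$ with $\pi\hbar$ irrational,*
$$\sigma_\hbar(t)\ge\hbar^\epsilon\,t\qquad\text{for }1\le t\le\hbar^{-1/4+\epsilon}.$$
*Hence $\sigma_\hbar^2(t)=t^{2-o(1)}$ at $t=\lfloor\hbar^{-\gamma}\rfloor$ as $\hbar\to0$, for every $0<\gamma<\frac14$.*

*Proof.* The upper mean of $\|\hat A|k\rangle\|^2$ over $k$ defines a seminorm on bounded operators. For irrational $\tau$ the Weyl operators $e(d\hat\xi+l\hat v)$ are orthonormal. On their closed span the mean exists and equals the squared $L^2$ norm of the Weyl symbol on the torus.

The kick $e(\Phi/\tau)$ has Fourier coefficients $O(d^{-2})$. So the commutator of $\hat U$ with the projection on $|k|\le K$ has bounded Hilbert–Schmidt norm, and conjugation by $\hat U$ preserves the seminorm. It acts on symbols by a unitary operator $\mathcal U$. The free motion acts exactly as in classical mechanics. The kick multiplies a symbol $g_l(\xi)e(lv)$ by
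$$e\Big(\frac1\tau\int_{\xi-l\tau/2}^{\xi+l\tau/2}f\Big).$$
Since $f$ is piecewise linear, this equals the classical factor $e(lf(\xi))$ whenever $d(\xi)>|l|\tau/2$. From $\hat U^{-1}\hat v\hat U=\hat v+f$ we get $\sigma_\hbar(t)=\|\sum_{j<t}\mathcal U^jf\|_2$.

First let $a$ be as in Lemma 3. Let $g(\xi,v)$ be the odd part of $G$, evaluated at $(x,y)=(\xi,\,2\xi+v+f(\xi))$. It satisfies (12), and by (13) it is invariant under (1) up to $3B\sqrt\eta$ in $L^2$. Parseval's identity on the circle $|\omega|=e^{-\pi\eta}$, together with (10), gives for fixed $n$
$$\sum_l|g_l(\xi)|^2e^{2\pi\eta|l|}\le CB^2.$$
The quantum and classical inverse kicks applied to $g$ therefore differ in squared norm by at most
$$CB^2\int_0^1e^{-4\pi\eta\,d(\xi)/\tau}\,d\xi\le CB^2\tau/\eta.$$
With $\eta=\sqrt\tau$ we obtain $\|\mathcal U^{-1}g-g\|_2\le CB\tau^{1/4}$. Pairing with $g$ as in Step 4 gives
$$\frac{\sigma_\hbar(t)}t\ge c\,\frac{|D|\,\tau^{\beta/2}}{\log Q}-Ct\,\tau^{1/4}.$$

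For irrational $a$, choose $n$ as in the proof of Theorem 1(ii) with $\delta=\epsilon$. Approximate $a$ by $a'\in Q^{-1}\mathbb Z$ with $Q=2\lceil\tau^{-2}\rceil$. This changes $\hat U$ by $O(\tau)$ in operator norm and $\sigma_\hbar(t)$ by $O(t^2\tau)$, while $D(a')\to A_n(a)\ne0$. In the stated range of $t$, the main term is at least $c\,\tau^{\epsilon/2}/\log(1/\tau)$ and the errors are $O(\tau^\epsilon)$. The last assertion follows because $\sigma_\hbar(t)\le(1+|a|)t$. ∎

In conclusion, the diffusion exponent of the parabolic map is $2$ for every irrational parameter. No smaller exponent can hold asymptotically, even for the initial distribution of Ref. [5]. This does not conflict with the numerical data: for instance, $t^2/\log^2t$ has logarithmic slope $1.83$ at $t=10^5$. The heuristic estimate $\hbar^{-\alpha/(2-\alpha)}\approx\hbar^{-9.5}$ of the localization length [5] presupposes $\alpha<2$, and so loses its asymptotic basis.

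We have not determined the subpolynomial correction to $t^2$, nor shown that the upper limit in Theorem 2 is a limit. Theorem 3 concerns times before localization is expected, and it does not decide the nature of the quantum spectrum.

---

[1] V. Delecroix, P. Hubert and S. Lelièvre, *Diffusion for the periodic wind-tree model*, arXiv:1107.1810.

[2] G. Forni and N. Moll, *Cohomological equation for geodesic flows on flat surfaces*, arXiv:2510.18128.

[3] OpenAI, *Ergodicity of triangular billiards with an irrational angle* and *Weak mixing of triangular billiards with an irrational angle*, preprints, github.com/openai/math (2026).

[4] L. Claudio-Pachecano, H. Larralde and C. Mejía-Monasterio, arXiv:2503.14792; see also D. P. Sanders and H. Larralde, arXiv:cond-mat/0510654.

[5] T. Prosen and M. Žnidarič, *Anomalous diffusion and dynamical localization in a parabolic map*, arXiv:nlin/0103001.

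[6] G. Casati and T. Prosen, Phys. Rev. Lett. **85**, 4261 (2000).

[7] M. Horvat, M. Degli Esposti, S. Isola, T. Prosen and L. Bunimovich, *On ergodic and mixing properties of the triangle map*, arXiv:0802.4211.

[8] M. Degli Esposti, *Random-walk scaling without Bernoulli statistics: transport, persistence and resonances in the triangle map*, arXiv:2610.34179.

[9] F. Yu and K. Zuo, arXiv:1203.6053; A. Eskin, M. Kontsevich, M. Möller and A. Zorich, *Lower bounds for Lyapunov exponents of flat bundles on curves*, arXiv:1609.01170.

[10] W. Fischer and H. Grauert, Nachr. Akad. Wiss. Göttingen Math.-Phys. Kl. II, 89 (1965).

[11] P. L. Duren, *Univalent Functions* (Springer, 1983), Chaps. 2 and 4.

[12] V. V. Andrievskii, *On Chebyshev polynomials in the complex plane*, Acta Math. Hungar. **152**, 505 (2017).

[13] I. M. Vinogradov, *The Method of Trigonometrical Sums in the Theory of Numbers* (Interscience, 1954); L. Kuipers and H. Niederreiter, *Uniform Distribution of Sequences* (Wiley, 1974), Chap. 2.

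[14] S. Troubetzkoy, *Periodic billiard orbits in right triangles*, arXiv:math/0405280.

[15] P. Baláži, Z. Masáková and E. Pelantová, arXiv:math/0603607; A. Glen, J. Justin, S. Widmer and L. Q. Zamboni, *Palindromic richness*, arXiv:0801.1656.
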